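\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\n}{\mathbf n}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bsig}{\boldsymbol\sigma}

\begin{document}

\begin{center}
{\bfseries The Charge Spectrum and the Worldline Structure of Charged Solutions in Biquaternionic Algebrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm
\centerline{\bf Abstract}
\noindent
{\small The generating system of biquaternionic algebrodynamics is studied near a single round sphere. The enclosed electric charge, so far known to be an integer, is shown to be $0$ or $\pm1$. If it is nonzero and the solution is analytic, the twistor surface is ruled. The whole solution is then generated by one complex worldline, and its Maxwell field is the self-dual part of the Li\'enard-Wiechert field. No symmetry or asymptotic condition is assumed. An explicit example gives every integer charge on non-round spheres. The singular strings of charged solutions obey a third-order equation of motion, while those of general solutions obey no local equation.}

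\vskip 10mm
A field theory built on one algebraic structure should itself determine which particles it admits. In the {\it algebrodynamics} of Kassandrov and Rizcallah \cite{KR18,KR16} this structure is the algebra of biquaternions. Its differentiability conditions reduce to the {\it generating system of equations} (GSE)
\begin{equation}\label{GSE}
d\xi=\Phi\,dX\,\xi
\end{equation}
for a 2-spinor $\xi$ and a complex $2\times2$ matrix $\Phi$ on Minkowski space $\bf M$. Every solution defines a shear-free null congruence and self-dual gauge fields. Bounded singularities, generically strings, play the role of particles. The dynamics of these strings was left open in \cite{KR18}.

Kassandrov \cite{K03} proved that the charge of a bounded singularity is an integer multiple of an elementary one, and the review \cite{KRM} states the result in the same form. A general solution has a two-dimensional complex source \cite{K06,KRM}. The solutions generated by a {\it complex worldline} \cite{LN,N04} form a narrow subclass, which has been singled out under additional hypotheses. Kerr and Wilson \cite{KW} characterized the stationary Kerr congruence by the boundedness of its singularities. Newman and coworkers \cite{AKN,AN} obtained a worldline from regularity at null infinity. They assume that a potential of the congruence can be inverted to give complex cuts, each defined over the whole sphere of directions.

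Below we show that a nonzero charge on one round sphere is enough: it forces the charge to be elementary and the source to be a worldline. We then derive the equation of motion of the charged strings.

We write
\[
X=t+\mathbf x\cdot\bsig=\begin{pmatrix}u&\bar w\\ w&v\end{pmatrix},\qquad X\cdot X=\det X,\qquad \langle a,b\rangle=a_0b_1-a_1b_0 .
\]
For $\xi\neq0$, a matrix $\Phi$ satisfying (\ref{GSE}) exists, and is unique, exactly when $d\xi$ annihilates the complex vectors $Y$ with $Y\xi=0$. The ratio $G=\xi_1/\xi_0$ therefore obeys
\begin{equation}\label{SFC}
G_{\bar w}=GG_u,\qquad G_v=GG_w ,
\end{equation}
and $(1,G)$ is again a solution. A {\it regular solution} on an open set $U\subset\bf M$ is a smooth map $[\xi]:U\to\CP^1$ locally represented by nonvanishing solutions of (\ref{GSE}). Poles of $G$ are thus allowed. The rays of the congruence have direction $(1,\n)$, where
\begin{equation}\label{n}
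\n\cdot\bsig\,\xi=-\xi,\qquad n_1+in_2=-\frac{2G}{1+|G|^2},\qquad n_3=\frac{|G|^2-1}{|G|^2+1}.
\end{equation}

The {\it twistor} of a solution is $W=(\xi,\chi)$ with $\chi=X\xi$. It lies on the line $\ell_X=\{\chi=X\xi\}\subset\CP^3$. An analytic solution extends to nearby complex $X$, and
\[
dW=(\Phi y,\;y+X\Phi y),\qquad y=dX\xi .
\]
Hence $X\mapsto[W]$ has rank two, and its image is the germ of a smooth complex surface {\it transversal to} $\ell_X$. This is the Kerr theorem \cite{PR}.

For connected $U$, let $V$ be the component containing these germs in the space of all germs of smooth complex surfaces in $\CP^3$. This {\it Kerr surface} is a connected complex manifold immersed in $\CP^3$, and it contains all analytic continuations of the solution. It carries a Hermitian metric, so it is second countable. The {\it singular locus} consists of the points $X$ for which $\ell_X$ is tangent to $V$.

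The electromagnetic potential is $A=\operatorname{tr}(\Phi\,dX)$. If $\xi$ and $\alpha\xi$ are both solutions, then $d\ln\alpha=\beta\,dX\xi$ for a row $\beta$. The matrix $\Phi$ changes by $\xi\beta$, so $A$ changes by $d\ln\alpha$. Thus $A$ is a connection on the line bundle spanned by $\xi$.

In the gauge $\xi=(1,G)$ we have $A=G_u\,d\bar w+G_w\,dv$. Equations (\ref{SFC}) give $G_{uv}=G_{w\bar w}$, and so
\[
F=dA=G_{uu}\,du\wedge d\bar w+G_{uw}(du\wedge dv+dw\wedge d\bar w)+G_{ww}\,dw\wedge dv .
\]
The three forms on the right span an eigenspace of the Hodge operator, which we call {\it self-dual}. The electric flux through a closed surface $S$ in a hyperplane $t=\rm const$ is therefore a fixed multiple of $\oint_SF$. In elementary units the charge is a Chern number,
\begin{equation}\label{charge}
q(S)=\frac{i}{2\pi}\oint_SF=-\deg[\xi]\big|_S=\deg\n\big|_S .
\end{equation}
This is the known quantization theorem \cite{K03}.

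By a {\it round sphere} we mean a Euclidean sphere in a hyperplane $t=\rm const$ of some inertial frame. We denote its centre by $\mathbf c$, its radius by $r$ and its outer normal by $\bnu$.

\begin{theorem}\label{T1}
If a solution is regular near a round sphere $S$, then $q(S)\in\{-1,0,1\}$. For almost every $(\mathbf c,r)$ close to that of $S$, the equality $\n=\pm\bnu$ holds at exactly $1\pm q$ points of the sphere. These are nondegenerate fixed points of the map $\bnu\mapsto\pm\n(\mathbf c+r\bnu)$.
\end{theorem}

\begin{proof}
Rotate the axes so that $G=0$ at a given point. There $G_{\bar w}=0$ by (\ref{SFC}). By (\ref{n}), the spatial derivative $D\n$ acts on the plane $\n^\perp$ as multiplication by a complex number $\Theta$. (This is the correspondence with conformal foliations described in \cite{BW}.) Since $D\n$ takes values in $\n^\perp$, the map
\[
(\mathbf x,s)\mapsto(\mathbf x-s\n(\mathbf x),s)
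\]
has Jacobian $|1-s\Theta|^2$. By Sard's theorem, $(\mathbf c,r)$ and $(\mathbf c,-r)$ are regular values for almost every $(\mathbf c,r)$.

The preimages of $(\mathbf c,\pm r)$ are the fixed points of $f_\pm(\bnu)=\pm\n(\mathbf c+r\bnu)$. At each of them $\det(1-Df_\pm)=|1\mp r\Theta|^2>0$, so each has index $+1$. By the Lefschetz formula their number is $1+\deg f_\pm=1\pm q$. Both numbers are nonnegative, and $q$ does not change under a small displacement of the sphere.
\end{proof}

In particular, a branch that is regular outside a bounded set at one instant has total charge $0$ or $\pm1$. It cannot describe an isolated pair of like charges. We now determine the solutions with $q=\pm1$.

\begin{theorem}\label{T2}
Let a solution be regular and analytic on a connected open set $U$, and let $q(S)\neq0$ for one round sphere $S\subset U$. Then its Kerr surface is ruled. There are a Riemann surface $T$, a meromorphic curve $z:T\to\mathbb C\bf M$ and a nonconstant analytic map $\tau:U\to T$ such that, away from the poles of $z$,
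\begin{equation}\label{WL}
R\,\xi=0,\qquad R:=X-z(\tau(X)).
\end{equation}
There $R\cdot\dot z\ne0$, and the Maxwell field is
\begin{equation}\label{LW}
F=-\Big(d\,\frac{\dot z\cdot dX}{R\cdot\dot z}\Big)^{+},
\end{equation}
where $+$ denotes the self-dual part.
\end{theorem}

The proof follows a family of holomorphic discs across the sphere until it degenerates to a straight line in twistor space. The small discs are those of Bishop \cite{Bi}. Continuing such discs over a sphere goes back to Bedford and Gaveau \cite{BG}, and Ivashkovich and Shevchishin \cite{IS} found rational curves in envelopes of spheres. We do not need these theorems. In our case the boundaries of the discs are round circles, which permits a direct argument.

\begin{proof}
{\it 1. Adapted coordinates.} Move $S$ slightly so that the second assertion of Theorem~\ref{T1} holds, and translate it to $t=0$, $\mathbf c=0$. Introduce the linear twistor coordinates
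\[
\psi=\tfrac12\Big(\xi-\frac{\chi}{qr}\Big),\qquad \omega=\tfrac12\Big(\xi+\frac{\chi}{qr}\Big).
\]
The line $\omega=0$ is $\ell_p$, where $p=(-qr,\mathbf c)$ is the vertex of a light cone through $S$.

On $S$, the spinors $\psi$ and $\omega$ are the orthogonal projections of $\xi$ onto the eigenlines of $q\bnu\cdot\bsig$ with eigenvalues $-1$ and $+1$. Thus $\psi=0$ means $\n=-q\bnu$, which never occurs by Theorem~\ref{T1}. Therefore $[\psi]$ identifies $S$ analytically with $\CP^1$. The lift $\hat S\subset V$ of $S$ is a graph
\begin{equation}\label{graph}
\omega=L(\psi)\,\psi^\perp,\qquad \psi^\perp=(-\bar\psi_1,\bar\psi_0),\qquad L(\alpha\psi)=(\alpha/\bar\alpha)L(\psi),
\end{equation}
with $L$ real-analytic. The line $\ell_X$ of the corresponding point of $S$ is spanned by $(\psi,0)$ and $(0,\psi^\perp)$. The modulus $|L|$ is the tangent of half the angle between $\n$ and $q\bnu$. Hence $L$ has exactly two zeros $a\ne b$ on $\CP^1$, both nondegenerate.

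Rotate so that $a=(1,0)$ and put $\psi=(1,\zeta)$. At $a$, the line $\ell_X$ is the $\omega_1$-axis. By transversality, $V$ is locally a holomorphic graph $\omega_1=\phi(\zeta,\omega_0)$ with $\phi(0,0)=0$. Thus
\begin{equation}\label{local}
L=\phi(\zeta,-\bar\zeta L),\qquad L=\mu\zeta+O(|\zeta|^2),\qquad \mu=\phi_\zeta(0,0)\neq0 .
\end{equation}
Writing $\phi=\zeta\phi_1+\omega_0\phi_2$ with holomorphic $\phi_1,\phi_2$, we get $L(1+\bar\zeta\phi_2)=\zeta\phi_1$. So $L/\zeta$ is analytic and nonzero at $a$. The same argument applies at $b$. Consequently
\begin{equation}\label{h}
h=Q/L,\qquad Q=\langle a,\psi\rangle\langle b,\psi\rangle,
\end{equation}
is real-analytic and nowhere zero on $\mathbb C^2\setminus\{0\}$.

\medskip
{\it 2. Admissible discs.} Call a round disc $D\subset\CP^1$ {\it admissible} if $\omega|_{\partial D}$ extends holomorphically to $D$ as a section of $\mathcal O(1)\oplus\mathcal O(1)$. Let $\mathcal A$ be the Banach algebra of continuous functions on $|\lambda|=1$ that extend holomorphically to $|\lambda|<1$.

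Write $D=\{[B(1,\lambda)]:|\lambda|<1\}$ with $B\in SL(2,\mathbb C)$. For a function $f(\psi)$, put $f_B(\lambda)=f(B(1,\lambda))$ on $|\lambda|=1$. Since $(B\psi)^\perp=(B^\dagger)^{-1}\psi^\perp$, we have
\[
\omega_B=g_B\,(B^\dagger)^{-1}(-1,\lambda),\qquad g_B:=\lambda^{-1}L_B .
\]
So $D$ is admissible exactly when $g_B\in\mathcal A$. In that case the extensions of $\omega$ and $g_B$ have the same zeros.

The round discs form an analytic manifold $\mathcal D\cong S^2\times\mathbb R$. Each is represented by a product $B$ of an $SU(2)$ matrix and a positive diagonal matrix. This {\it normal} representative is unique up to a diagonal unitary factor on the right, which only changes the phases of the Fourier coefficients of $g_B$. Let $\delta(D)$ be the sum of the squared moduli of the coefficients with negative index. It is a continuous quadratic form of $g_B\in L^2$, and $g_B$ depends analytically on $B$. Hence $\delta$ is real-analytic on $\mathcal D$, and the admissible discs are its zeros.

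Consider small discs near $a$, with boundary $\zeta=\varepsilon(\kappa+\lambda)$, and put $L=\varepsilon\lambda\gamma(\lambda)$ on the boundary. Admissibility means $\gamma\in\mathcal A$. Equation (\ref{local}) becomes
\begin{equation}\label{bishop}
\lambda\gamma=\varepsilon^{-1}\phi\big(\varepsilon(\kappa+\lambda),\,-\varepsilon^2(1+\bar\kappa\lambda)\gamma\big).
\end{equation}
Both sides are real-analytic $\mathcal A$-valued functions of $(\varepsilon,\kappa,\gamma)\in\mathbb R\times\mathbb C\times\mathcal A$ near $(0,0,\mu)$. At $\varepsilon=0$ the equation is $\lambda\gamma=\mu(\kappa+\lambda)$, and its linearization
\[
(\kappa',\gamma')\mapsto\lambda\gamma'-\mu\kappa'
\]
is an isomorphism $\mathbb C\times\mathcal A\to\mathcal A$. The implicit function theorem gives a unique analytic solution $\kappa(\varepsilon),\gamma(\varepsilon)$ near $(0,\mu)$. For small $\zeta$, equation (\ref{local}) has only one small root $L$, so $\varepsilon\lambda\gamma$ is indeed the boundary value of $L$.

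We obtain an analytic arc $\Gamma\subset\{\delta=0\}$, with $0<\varepsilon<\varepsilon_0$. Its discs contain $a$, their closures avoid $b$, and $\omega$ extends to them without zeros.

Every sufficiently small admissible disc near $a$ belongs to $\Gamma$. Indeed, let admissible discs $|\zeta-c_k|<\varepsilon_k$ shrink to $a$. Uniformly on the circle,
\[
L(c_k+\varepsilon_k\lambda)=L(c_k)+\mu\varepsilon_k\lambda+o(\varepsilon_k).
\]
The left side has mean zero. Hence $L(c_k)=o(\varepsilon_k)$, and then $c_k=o(\varepsilon_k)$. Thus $(\kappa,\gamma)\to(0,\mu)$, and the uniqueness above applies. In particular, after decreasing $\varepsilon_0$, the arc $\Gamma$ is open in $\{\delta=0\}$.

\medskip
{\it 3. Continuation of the family.} Extend $\delta$ holomorphically to a complexification $\mathcal D^c$ of $\mathcal D$ with its conjugation \cite{WB}. Let $\mathcal Y$ be the smallest complex analytic subset of $\mathcal D^c$ containing $\Gamma$. It lies in $\{\delta=0\}$ and is invariant under conjugation. It is irreducible, because $\Gamma$ is a connected analytic arc.

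By minimality, some point of $\Gamma$ is a regular point of $\mathcal Y$. Near that point the real points of $\mathcal Y$ form a manifold of real dimension $\dim_{\mathbb C}\mathcal Y$. This manifold coincides with $\Gamma$, since $\Gamma$ is open in the real zero set of $\delta$. So $\mathcal Y$ is a curve.

Its normalization is a Riemann surface that maps properly onto $\mathcal Y$, and bijectively over the regular points. Conjugation lifts to an antiholomorphic involution, whose fixed set is a closed analytic 1-manifold. Take the component of the fixed set that contains the lift of $\Gamma$. It is not a circle, because $\Gamma$ leaves every compact subset of $\mathcal D$ as $\varepsilon\to0$.

We thus obtain a proper analytic family $D_s$, $s\in\mathbb R$, of admissible discs, with $\Gamma=\{D_s:s<s_0\}$. Apart from a discrete set of $s$, different values of $s$ give different discs.

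We claim that {\it every $D_s$ contains $a$}. Choose normal representatives $B(s)$, locally analytic in $s$. By (\ref{h}),
\begin{equation}\label{product}
g_B\cdot(\lambda h_B)=Q_B ,
\end{equation}
and $Q_B$ is a polynomial in $\lambda$. For $s<s_0$ the function $g_B$ is invertible in $\mathcal A$. Then $\lambda h_B\in\mathcal A$, and its extension has exactly one zero, which corresponds to $a$.

The negative Fourier coefficients of $\lambda h_B$ are analytic in $s$, so they vanish for all $s$. Since $\lambda h_B$ has no zeros on the circle, its extension always has exactly one zero in the disc, and this zero moves continuously. Identity (\ref{product}) holds in the disc, so the zero corresponds to $a$ or $b$. By continuity it is always $a$, which proves the claim.

\medskip
{\it 4. The limiting line.} Let $s_k\to+\infty$, avoiding the exceptional discrete set, so that $D_{s_k}\notin\Gamma$. By properness we may assume that either the discs or their complements shrink to a point. In the first case the point would be $a$, by the claim. The discs would then belong to $\Gamma$ by step 2, a contradiction.

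So the complements shrink to a point. Rotate this point to $\zeta=0$, and write the complements as $|\zeta-c_k|\le\varepsilon_k$. The function $\omega(1,\zeta)$ extends from their boundaries to the exterior, with at most a simple pole at infinity. Hence its Fourier coefficients of index $j\geq2$ on these circles vanish. By Taylor's formula, the $j$th coefficient is
\[
\varepsilon_k^j\big(\partial_\zeta^j\omega(c_k)/j!+O(\varepsilon_k^2)\big).
\]
In the limit, $\partial_\zeta^j\omega(0)=0$ for all $j\ge2$.

Now treat $\bar\zeta$ as an independent variable in the convergent series for $\omega=L\,(-\bar\zeta,1)$. The resulting points still lie on $V$, because $V$ is locally given by a holomorphic equation. Setting $\bar\zeta=0$ gives
\[
\psi=(1,\zeta),\qquad \omega=(0,\alpha_0+\alpha_1\zeta)
\]
with constant $\alpha_0,\alpha_1$. This is a piece of a projective line. The full line meets $\ell_p$, at a zero of $\alpha_0\psi_0+\alpha_1\psi_1$.

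Steps 1--4 apply to almost every sphere near $S$. So for almost every $p$ in an open subset of $\bf M$, the surface $V$ contains a germ of a line that meets $\ell_p$. For a fixed line, such points $p$ form the zero set of a nonzero polynomial, which has measure zero. Therefore {\it $V$ contains germs of uncountably many lines}.

\medskip
{\it 5. The ruling.} Let $\mathcal F\subset\mathbb P(TV)$ be the set of tangent directions of the germs of lines lying in $V$. It is analytic: it is defined by the vanishing of all derivatives of a local equation of $V$ along the line. By Remmert's proper mapping theorem \cite{GR}, its projection to $V$ is analytic. A proper analytic subset of $V$ has countably many components, so it contains germs of only countably many lines. Hence $\mathcal F$ projects onto $V$.

The surface $V$ is not planar. A plane through the lifts of $a$ and $b$ contains $\ell_p$, whereas $\mu\neq0$ in (\ref{local}). An infinite fibre of $\mathcal F$ would contain all tangent directions and make $V$ planar. So the fibres are finite, and some irreducible component $\mathcal F_0$ is a finite branched covering of $V$.

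This covering has one sheet. Otherwise a piece of $V$ would be doubly ruled, so $V$ would lie in a smooth quadric; but the two rulings of a quadric give separate components of $\mathcal F$. Since $V$ is smooth, $\mathcal F_0$ is a holomorphic section.

We obtain a holomorphic map from $V$ to the Grassmannian of lines, sending each point to a line through it. Near a general point of $\mathcal F_0$ the sets $\mathcal F$ and $\mathcal F_0$ coincide, so the map is constant along these lines. Its rank is therefore at most one. The rank is nowhere zero, since otherwise differentiating the incidence relation would put the tangent plane of $V$ inside a line.

The local images are thus germs of smooth curves. Let $T$ be their component in the space of such germs. The map factors as $z\circ\tau$, where $\tau:V\to T$ is a submersion and $z$ is an immersion into the Grassmannian.

\medskip
{\it 6. The worldline is not at infinity.} The lines $\ell_z$ with $z\in\mathbb C\bf M$ are exactly those that miss $I=\{\xi=0\}$. Suppose that all lines of the ruling meet $I$. Then $[\xi]=\varphi\circ\tau$ for a holomorphic map $\varphi:T\to\CP^1$. As $[\xi]$ has degree $\pm1$ on $S$, the surface $T$ is a sphere, $\varphi$ is an isomorphism, and $\tau(\hat S)=T$. In particular, no line of the ruling equals $I$.

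Regard $\CP^3\setminus I$ as the total space of $\mathcal O(1)\oplus\mathcal O(1)$ over $[\xi]$. The ruling has one affine line in each fibre, and their directions form a line subbundle $\Lambda$. As topological bundles on $\hat S$,
\[
TV\cong[\xi]^*(\Lambda\oplus\mathcal O(2)).
\]
The projection $[\psi]$ is also a submersion of $V$ along $\hat S$. By transversality to $\ell_X$, the form $\psi^\dagger d\omega/|\psi|^2$ trivializes its kernel. Hence
\[
TV\cong\mathbb C\oplus[\psi]^*\mathcal O(2).
\]
Both $[\xi]^*\mathcal O(1)$ and $[\psi]^*\mathcal O(1)$ are the hyperplane bundle of $\CP^3$, which has degree $\pm1$ on $\hat S$. Comparing Chern numbers gives $\deg\Lambda=0$.

So $\Lambda$ is spanned by $N\xi$ with a constant invertible matrix $N$. The lines satisfy $\langle N\xi,\chi\rangle=C(\xi)$ with a quadratic form $C$. This is a smooth quadric, and we pass to its other ruling. That ruling contains $I$, so all its other lines miss $I$.

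In every case we have a ruling whose lines miss $I$, except for a discrete subset of $T$. The incidence $W\in\ell_{z(\tau)}$ is equation (\ref{WL}).

\medskip
{\it 7. The Maxwell field.} Take $\xi=(1,G)$, $e=(0,1)$ and $\eta=Re$, so that $R=\eta\langle\xi,\cdot\rangle$. Differentiating $R\xi=0$ and $Re=\eta$ gives
\begin{equation}\label{dR}
dX\xi=\dot z\xi\,d\tau-\eta\,dG,\qquad dX e=\dot ze\,d\tau+d\eta .
\end{equation}
The two components of $dX\xi$ are independent, so $\rho:=\langle\dot z\xi,\eta\rangle\ne0$. Polarizing the determinant gives
\[
2\,Y\cdot Y'=\langle Y\xi,Y'e\rangle+\langle Y'\xi,Ye\rangle ,
\]
and hence $\rho=2R\cdot\dot z$.

The first equation in (\ref{dR}) yields $dG=-\langle\dot z\xi,dX\xi\rangle/\rho$. Thus $A=-\langle\dot z\xi,dXe\rangle/\rho$. Put $A'=-\langle dX\xi,\dot ze\rangle/\rho$. Then
\[
A+A'=-\frac{\dot z\cdot dX}{R\cdot\dot z},
\]
and by (\ref{dR})
\[
A=-\frac{\langle\dot z\xi,d\eta\rangle+\dot z\cdot\dot z\,d\tau}{\rho},\qquad
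A'=-\frac{\langle\dot z\,d\xi,\eta\rangle+\dot z\cdot\dot z\,d\tau}{\rho}.
\]
These expressions change by closed forms under $(\xi,\eta)\mapsto(\alpha\xi,\eta/\alpha)$.

Apply the space reflection $X\mapsto\operatorname{adj}X$, $z\mapsto\operatorname{adj}z$. It replaces $(\xi,\eta)$ by $(\eta,-\xi)$, preserves $\rho$, and turns the expression for $A$ into that for $A'$. The reflected worldline also defines a solution of the GSE, by the formula for $dG$, so its field is self-dual. The reflection reverses orientation. Hence $dA'$ is anti-self-dual, and (\ref{LW}) follows.
\end{proof}

Conversely, the formula for $dG$ shows that every simple root $\tau(X)$ of $\det(X-z(\tau))=0$ defines a regular solution. A real timelike worldline gives $q=1$ on small spheres lying on its future light cones. Simple roots persist, so the same holds for all nearby complex worldlines.

Theorem~\ref{T2} has two immediate consequences. First, {\it generic polynomial generating functions produce no charges}. A smooth surface of degree at least three in $\CP^3$ is not ruled, so each of its branches has $q=0$ on every round sphere near which it is regular.

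Second, {\it a stationary analytic solution that is charged on one round sphere is the Kerr congruence} or its Coulomb limit. Indeed, time translations preserve the ruling, so $z=z_0+\tau\mathbf 1$. A shift of $\tau$, a real translation and a rotation bring $z_0$ to $(0,0,0,ir_0)$ with real $r_0$. This is a local counterpart of \cite{KW}: the solution needs to be given only on an arbitrarily thin shell.

The roundness of $S$ in Theorem~\ref{T1} cannot be dropped: {\it every integer is the charge of an analytic solution on some embedded topological sphere}. To see this, put $\epsilon=1/4$, $f=e^{2i\tau}$ and
\[
\varrho=\frac{\epsilon(3+6f-f^2)}{8},\qquad P=\frac{\epsilon(f-1)^2(f-9)}{16},\qquad \tilde P=\frac{\epsilon(f-1)}4 ,
\]
so that $\varrho^2-P\tilde P=\epsilon^2f$. Take the worldline
\[
z=\begin{pmatrix}\tau-\varrho&\tilde P\\ P&-\tau-\varrho\end{pmatrix}.
\]
At $t=0$, the equation $\det R=0$ reads
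\[
E:=(w-P)(\bar w-\tilde P)+(x_3-\tau)^2-\varrho^2=0 .
\]

Let $S_j$ be the sphere of radius $\epsilon$ about $(0,0,j\pi)$. On $S_j$ the value $\tau=j\pi$ is a root, and $R=\epsilon(1+\bnu\cdot\bsig)$, so $\n=\bnu$. The root is simple, because
\[
\partial_\tau E=-\tfrac{i\epsilon}2w-2(x_3-j\pi)-2i\epsilon^2
\]
has negative imaginary part.

On the axis $w=0$ we have $E=(x_3-\tau)^2-\epsilon^2e^{2i\tau}$. Consider the segment of the axis between $S_j$ and $S_{j+1}$. By the contraction principle, the equation $\tau=x_3-(-1)^j\epsilon e^{i\tau}$ has a unique solution with $|\tau-x_3|\le1$. It is a simple root of $E$, since $0<|\epsilon e^{i\tau}|<1$. At the ends of the segment it equals $j\pi$ and $(j+1)\pi$.

We thus have one regular branch near $S_1,\dots,S_k$ and the segments joining them. A topological sphere that closely surrounds this chain has charge $k$. Changing the sign of $\varrho$ gives $-k$. The same holds with a polynomial worldline, since $z$ may be replaced by a Taylor polynomial of high degree.

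We turn finally to the {\it singular strings}. The tangent plane of a ruled Kerr surface is spanned by $\ell_z$ and $(0,\dot z\xi)$. It contains $\ell_X$ exactly when $\langle\dot z\xi,\eta\rangle=0$. So, away from the poles of $z$, the singular locus is
\begin{equation}\label{sing}
R\cdot R=0,\qquad R\cdot\dot z=0
\end{equation}
(compare \cite{AN}). Call a solution $(X,\tau)$ of (\ref{sing}) a {\it fold point} if $\partial_\tau^2(R\cdot R)\neq0$ and $\operatorname{Re}R$, $\operatorname{Im}R$ are linearly independent.

On a timelike 2-surface $\Sigma$, let $m$ be a nonvanishing complex null normal field. Since $m\cdot dm=0$, we can write
\[
dm=\mathsf S\,dX+\theta\,m ,
\]
where $\mathsf S$ is an operator on the complexified tangent plane and $\theta$ is a 1-form.

\begin{theorem}\label{T3}
(a) Near a fold point, the singular locus of a solution from Theorem~\ref{T2} is a timelike surface $\Sigma$. There are a null normal field $m$, a nonvanishing function $\varkappa$ and, at each point, a complex tangent vector $Y\ne0$ such that
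\begin{equation}\label{motion}
\mathsf SY=\varkappa Y,\qquad d\varkappa(Y)=\varkappa\,\theta(Y).
\end{equation}
The worldline is recovered from the string as $z=X-m/\varkappa$.

(b) Let $\Sigma$ be any analytic timelike surface. Near a point where one of its two null curves has nonzero curvature, $\Sigma$ lies in the singular locus of a solution of the GSE.
\end{theorem}

\begin{proof}
(a) Solve the second equation in (\ref{sing}) for $\tau=\tau_*(X)$ and substitute into the first. The resulting function $R\cdot R$ has differential $2R\cdot dX$. Its zero set is therefore a smooth surface with normal plane spanned by $\operatorname{Re}R$ and $\operatorname{Im}R$. These vectors are independent and orthogonal, and have equal squares. So they are spacelike, and $\Sigma$ is timelike.

Write $R=m/\varkappa$. On $\Sigma$,
\[
\dot z\,d\tau_*=d(X-m/\varkappa)=(1-\mathsf S/\varkappa)\,dX+\varkappa^{-2}(d\varkappa-\varkappa\theta)\,m .
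\]
The left side has complex rank at most one. For $Y$ in its kernel, the tangential and normal parts give (\ref{motion}).

(b) Let $K,K'$ be the two null tangent fields, with $K$ along the curved null curve. Choose an analytic spinor $\xi\neq0$ on $\Sigma$ with $K\xi=0$. Then $\langle\xi,d\xi(K)\rangle\neq0$. For $W=(\xi,X\xi)$, the vector
\[
dW(K)=(d\xi(K),X\,d\xi(K))
\]
is tangent to $\ell_X$ and independent of $W$. Modulo $\ell_X$ we have $dW(K')=(0,K'\xi)\ne0$. So the complexification of $[W]$ is an immersion, and its image is tangent to $\ell_X$ for all $X\in\Sigma$.

The matrices $K$ and $K'$ have different ranges. Hence for real $s\neq0$ the line $\ell_{X+sK}$ meets this image transversally at $[W]$. By the Kerr theorem, the image defines a solution that is regular at these points and singular on $\Sigma$.
\end{proof}

Equations (\ref{motion}) are a complex, codimension-two analogue of the classical condition for a canal surface. Where $\varkappa$ is a simple eigenvalue, differentiating $\mathsf SY=\varkappa Y$ turns the second equation into
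\[
m\cdot(\nabla_Y\mathrm{II})(Y,Y)=0 ,
\]
with $\mathrm{II}$ the second fundamental form. This is one complex third-order equation for the two real functions that describe the world sheet, and a general sheet violates it. For the Kerr ring of radius $r_0$, take $m=\mathbf e_r+i\mathbf e_3$, with $\mathbf e_r$ the radial unit vector in the plane of the ring. Then $\theta=0$, $\varkappa=1/r_0$ and $z=(t,0,0,-ir_0)$.

The single-worldline dynamics, which enters \cite{KR18} as a special case, thus describes in its complex form every analytic solution that is charged on a round sphere. We have not classified the neutral solutions. It also remains open whether Theorem~\ref{T2} has an analogue for solutions that are only smooth.

\end{document}
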